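\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm-metric}{Theorems~\ref{thm: stretch} and \ref{thm: witness}}
\newtheorem*{thm-tt}{Theorem~\ref{thm: train tracks}}

\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\begin{document}

\title[A short proof of the train track theorem]{A short proof of the train track theorem for deformation spaces of $G$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meinert's theorem that irreducible automorphisms acting on a deformation space of $G$-trees have train track representatives, assuming only that the space is finite-dimensional. An averaging argument shows that the displacement function has a minimum. A single fold then shows that a minimizing map with as many orbits of fold points as possible is a train track map. Independently, we deduce the existence of minimal stretch maps and of witnesses for the Lipschitz metric from the Helly property of trees.
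\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a finitely generated group $G$. A \emph{deformation space} $\mathcal{D}$ collects the minimal actions of $G$ on metric simplicial trees that have a prescribed family of elliptic subgroups. The outer automorphisms preserving this family form a group $\Out_\mathcal{D}(G)$, which acts on $\mathcal{D}$ and on its projectivization $\mathcal{PD}$. For $T,T'\in\mathcal{D}$, let $\sigma(T,T')$ be the infimum of the Lipschitz constants $\sigma(f)$ of $G$-equivariant maps $f\colon T\to T'$. On trees of covolume 1, the formula $d_{Lip}=\log\sigma$ defines the \emph{Lipschitz metric}.

Meinert \cite{Me15} developed the theory of this metric and used it to extend the train track theorem of Bestvina-Handel \cite{BH92} from free groups to deformation spaces. Our main aim is a direct proof of his train track theorem. We also give a short proof of his basic theorem on the metric, although the train track theorem no longer depends on it.

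\subsubsection*{Minimal stretch maps and witnesses}

For Outer space, the following result goes back to White (see \cite{FM11}). It was proved for free products by Francaviglia-Martino \cite{FM15} and in general in \cite{Me15}.

\begin{thm-metric}
Let $T$ and $T'$ be irreducible $G$-trees in the same deformation space. There are a $G$-equivariant map $f\colon T\to T'$ and a hyperbolic element $\xi\in G$ with
$$\sigma(T,T')=\sigma(f)=\frac{l_{T'}(\xi)}{l_T(\xi)}=\sup_{g\ \mathrm{hyperbolic}}\frac{l_{T'}(g)}{l_T(g)},$$
where $l$ denotes translation length. One can choose $\xi$ so that a fundamental domain of its axis in $T$ contains at most two vertices from each $G$-orbit.
\end{thm-metric}

The proofs just cited obtain $f$ from an Arzel\`a-Ascoli argument or an ultralimit, perturb it, and then look for a legal axis. We construct $f$ one vertex orbit at a time, and we find $\xi$ by induction on translation length.

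\subsubsection*{Train track representatives}

We use the notions of irreducible automorphism and train track map from \cite{Me15} without change (Definitions~\ref{de: irreducible} and \ref{de: train track}).

\begin{thm-tt}
Let $\mathcal{D}$ be a deformation space whose $G$-trees have a bounded number of $G$-orbits of edges. Then each irreducible $\Phi\in\Out_\mathcal{D}(G)$ is represented by a train track map.
\end{thm-tt}

In \cite{Me15} the trees are assumed irreducible and $\Out_\mathcal{D}(G)$ is assumed to have finitely many orbits of simplices in $\mathcal{PD}$. The second assumption bounds the number of edge orbits, so Theorem~\ref{thm: train tracks} contains that result.

The closest earlier proofs follow one of two routes. The algorithm of \cite{BH92} lowers a Perron-Frobenius eigenvalue by a sequence of moves of several kinds. Lyman \cite{Ly22} adapted it to graphs of groups under additional hypotheses on the stabilizers, and also obtained relative train tracks. Bestvina \cite{Be11} instead minimizes the displacement $d_{Lip}(T,T\Phi)$, and \cite{FM15} and \cite{Me15} follow him. In \cite{Me15}, the existence of a minimum rests on minimal stretch maps, witnesses, continuity of $d_{Lip}$, cocompactness of the thick part, and an analysis of the thin part. A minimizing map is then improved by repeated folding.

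We also minimize the displacement, but use none of these five ingredients. The proof has three steps.
\begin{enumerate}
\item Images of vertices can be rounded to vertices without increasing a bound on the spectral radius of the transition matrix. Spectral radii of integer matrices of bounded size are discrete, so the minimum exists.
\item A minimizing map stretches all edges equally and has at least two gates at each vertex.
\item A minimizing map with the \emph{largest} number of orbits of vertices carrying an illegal turn is already a train track map.
\end{enumerate}
Apart from elementary facts on isometries of trees, the only result we quote is the Perron-Frobenius theorem.

\begin{rem}
Several ideas are borrowed. Discreteness of eigenvalues and the collapse of invariant forests come from \cite{BH92}. Our rounding lemma is a relative of the valence-two homotopy there, which is likewise guided by an eigenvector. Optimizing a spectral radius column by column is familiar in matrix theory \cite{NP13}. Bestvina \cite{Be11} also moves images of vertices to vertices, but only after a train track map has been found. The statement of step (2), the perturbation at a vertex with one gate, and the fact that folding preserves minimal displacement are known in their respective settings from \cite{Be11}, \cite[Section~8]{FM15} and \cite{Me15}. What we add is the use of rounding to produce the minimum, and the extremal choice in step (3).
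\end{rem}

\noindent\textbf{Structure of this paper}\quad Sections~\ref{sec: trees} and \ref{sec: spaces} fix terminology. Section~\ref{sec: metric} treats minimal stretch maps and witnesses; we do not revisit the construction of geodesics in \cite{Me15}. Section~\ref{sec: displacement} contains the whole proof of Theorem~\ref{thm: train tracks} and can be read directly after Section~\ref{sec: spaces}.

\section{$G$-trees}
\label{sec: trees}

By a \emph{$G$-tree} we mean a metric simplicial tree $T$, not necessarily locally finite, with a simplicial isometric action of $G$ that inverts no edge. We write $V(T)$ for its vertex set and $G_v$ for the stabilizer of $v$. A subgroup is \emph{elliptic} if it has a fixed point. We call $T$ \emph{minimal} if it has no smaller invariant subtree, and \emph{irreducible} if some free subgroup of rank 2 acts freely on it.

A minimal $G$-tree is \emph{cocompact}, that is, it has finitely many orbits of edges \cite[Proposition~7.9]{Ba93}. In particular it is complete. Conversely, a cocompact $G$-tree without vertices of valence 1 is minimal: one could walk arbitrarily far away from a proper invariant subtree, and cocompactness forbids this.

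\subsubsection*{Translation lengths}

Put $l(g)=l_T(g)=\inf_{y\in T} d(y,gy)$. The infimum is attained on a nonempty closed subtree $C_g$. If $l(g)>0$ then $g$ is \emph{hyperbolic} and $C_g$ is a line, the \emph{axis} of $g$, which lies in every $g$-invariant subtree. If $G$ is not elliptic then hyperbolic elements exist. If $T$ is cocompact then $l$ takes finitely many values in each bounded interval, since these values are sums of edge lengths. For these facts and the following ones, see \cite[Section~1]{CM87} and \cite[Chapter~I]{Se}.

\begin{prop}
\label{prop: facts}
Let $T$ be a $G$-tree and $g,h\in G$.
\begin{enumerate}
\item\label{it: distance} $d(y,gy)=l(g)+2d(y,C_g)$ for every $y\in T$.
\item\label{it: product} If $C_g\cap C_h=\emptyset$ then $l(gh)=l(g)+l(h)+2d(C_g,C_h)$.
\item\label{it: coherent} If distinct oriented edges $e$ and $ge$ point the same way along a segment, then $g$ is hyperbolic with axis $\bigcup_{k\in\mathbb{Z}}g^k[y,gy]$, where $y$ is the midpoint of $e$.
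\item\label{it: bounded} A subgroup with a bounded orbit is elliptic.
\end{enumerate}
\end{prop}

\section{Deformation spaces of $G$-trees}
\label{sec: spaces}

The \emph{deformation space} $\mathcal{D}$ of a minimal $G$-tree other than a point consists of all minimal $G$-trees with the same elliptic subgroups, up to equivariant isometry \cite{Fo02,GL07}. Trees in $\mathcal{D}$ carry a coarsest simplicial structure making them $G$-trees; we erase redundant vertices whenever a construction produces them. We identify $\mathcal{PD}$ with the set of $T\in\mathcal{D}$ for which $G\backslash T$ has total length 1. Varying the edge lengths of a tree with $n$ orbits of edges sweeps out an open simplex of dimension $n-1$ in $\mathcal{PD}$.

For $T,T'\in\mathcal{D}$ one obtains an equivariant Lipschitz map $T\to T'$ by sending one vertex $v$ from each orbit to a point fixed by $G_v$, and extending equivariantly and linearly over edges. Making a given map linear on edges, without moving the images of vertices, does not increase its Lipschitz constant. Evaluating an equivariant Lipschitz map $f\colon T\to T'$ at a point of $C_g$ gives
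\begin{equation}
\label{eq: easy}
l_{T'}(g)\leq\sigma(f)\, l_T(g)\qquad\text{for all }g\in G.
\end{equation}

\subsubsection*{Automorphisms and train tracks}

We use the same letter for $\Phi\in\Out_\mathcal{D}(G)$ and for a fixed lift to $\Aut(G)$. The tree $T\Phi$ is $T$ with the action twisted by $\Phi$. An equivariant map $T\to T\Phi$ is thus a map $f\colon T\to T$ with $f(gy)=\Phi(g)f(y)$.

\begin{de}
\label{de: irreducible}
We call $\Phi$ \emph{reducible} if there are $T\in\mathcal{D}$, an equivariant map $f\colon T\to T\Phi$, and a proper $G$-invariant subforest $S\subset T$ that contains an axis and satisfies $f(S)\subseteq S$. Otherwise $\Phi$ is \emph{irreducible}.
\end{de}

A \emph{direction} at a point $y\in T$ is a germ of segments issuing from $y$, and a \emph{turn} is a pair of distinct directions at one point. A map $f$ that is linear and nonconstant on each edge induces a map $Df$ on directions. The directions at $y$ with a given image form a \emph{gate}. A turn is \emph{illegal} if it lies in one gate and \emph{legal} otherwise, so the turn at an interior point of an edge is always legal. A segment is \emph{legal} if all its turns are.

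\begin{de}
\label{de: train track}
An equivariant map $f\colon T\to T\Phi$ is a \emph{train track map} representing $\Phi$ if
\begin{itemize}
\item[$(i)$] $f$ is linear of slope $\sigma(T,T\Phi)$ on every edge, and there are at least two gates at every vertex;
\item[$(ii)$] the image of each edge is legal;
\item[$(iii)$] the image of each legal turn at a vertex is legal.
\end{itemize}
\end{de}

In the language of \cite{Me15}, condition $(i)$ says that $f$ is an optimal map whose tension forest is $T$. Both definitions are unaffected by scaling $T$, so we may work in $\mathcal{D}$ rather than $\mathcal{PD}$.

\section{The Lipschitz metric}
\label{sec: metric}

Let $T,T'\in\mathcal{D}$, write $l=l_T$ and $l'=l_{T'}$, and let $\Lambda$ be the supremum of $l'/l$ over the hyperbolic elements. Then $\Lambda\leq\sigma(T,T')$ by (\ref{eq: easy}), and $l'\leq\Lambda l$ on all of $G$.

For $g\in G$ and $a\geq l'(g)$, put
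$$X(g,a)=\{y\in T'\mid d(y,gy)\leq a\}.$$
By Proposition~\ref{prop: facts}(\ref{it: distance}), this is the closed neighborhood of radius $\frac12(a-l'(g))$ of the subtree $C_g\subseteq T'$. The next lemma is a variant of Serre's fixed point criterion. For finite families with equal displacement bounds, compare Breuillard-Fujiwara \cite[Proposition~4.4]{BF}.

\begin{lem}
\label{lem: Helly}
\begin{enumerate}
\item\label{it: pair} If $l'(g)\leq a$, $l'(h)\leq b$ and $l'(gh)\leq a+b$, then $X(g,a)$ meets $X(h,b)$.
\item\label{it: Helly} A family of pairwise intersecting closed subtrees of $T'$ has a common point if it is finite, or if two of its members have bounded intersection.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Proposition~\ref{prop: facts}(\ref{it: product}), $d(C_g,C_h)$ is at most the sum of the two radii.

(2) The finite case is the classical Helly property of trees. In the other case, fix $o\in T'$. For each finite subfamily $F$ containing the two given members, let $y_F$ be the point of $\bigcap F$ nearest to $o$. If $F\subseteq F'$ then $y_F\in[o,y_{F'}]$, so $d(y_F,y_{F'})=d(o,y_{F'})-d(o,y_F)$. The numbers $d(o,y_F)$ are bounded, so the net $(y_F)$ is Cauchy. Its limit lies in every member of the family.
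\end{proof}

\subsection{Minimal stretch maps}

We use an equivariant form of the point-by-point extension argument of Aronszajn-Panitchpakdi \cite{AP56}.

\begin{thm}[Existence of minimal stretch maps]
\label{thm: stretch}
If $T'$ is irreducible then there is an equivariant $\Lambda$-Lipschitz map $f\colon T\to T'$. Hence $\sigma(f)=\sigma(T,T')=\Lambda$.
\end{thm}

\begin{proof}
Suppose that $f$ is defined, equivariant and $\Lambda$-Lipschitz on a $G$-invariant set $Y\subseteq V(T)$, initially empty, and let $v$ be another vertex. Consider the subtrees
$$X_g=X(g,\Lambda d(v,gv)),\qquad B_u=\{y\in T'\mid d(y,f(u))\leq\Lambda d(v,u)\}$$
for $g\in G$ and $u\in Y$. Any two $B_u$ meet by the triangle inequality. Any two $X_g$ meet by Lemma~\ref{lem: Helly}(\ref{it: pair}), since $l(gh)\leq d(v,gv)+d(v,hv)$. Moreover, $X_g$ meets $B_u$ because
$$l'(g)+2d(f(u),C_g)=d(f(u),f(gu))\leq\Lambda d(v,gv)+2\Lambda d(v,u).$$
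Let $g,h$ be a basis of a free group acting freely on $T'$. Their axes share no ray, or else their commutator would fix a point. So $X_g\cap X_h$ is bounded, and Lemma~\ref{lem: Helly}(\ref{it: Helly}) gives a point $y$ common to all our subtrees.

This point is fixed by $G_v$, and $f(gv)=gy$ defines a $\Lambda$-Lipschitz extension to $Y\cup Gv$. After finitely many steps $f$ is defined on $V(T)$, and we extend it linearly over the edges.
\end{proof}

\subsection{Witnesses}

Call a hyperbolic element $g$ a \emph{candidate} if a fundamental domain $[y,gy)$ of its axis in $T$ contains at most two vertices from each $G$-orbit.

\begin{thm}[Existence of witnesses]
\label{thm: witness}
Some candidate $\xi$ satisfies $l'(\xi)=\Lambda\, l(\xi)$.
\end{thm}

\begin{proof}
On candidates, $l$ and hence $l'$ are bounded, so $l'/l$ takes finitely many values. Let $C$ be the largest one, or $0$ if there is no candidate. It suffices to show that $l'\leq Cl$ on $G$.

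Otherwise, choose a counterexample $g$ with $l(g)$ least. It is hyperbolic and not a candidate, so its axis in $T$ passes through distinct vertices $v,av,bv,gv$ in this order, for some $a,b\in G$. Put $g_1=a$, $g_2=a^{-1}b$, $g_3=b^{-1}g$ and $d_i=d(v,g_iv)>0$. Then $g=g_1g_2g_3$ and $l(g)=d_1+d_2+d_3$. For $i\neq j$ we have
$$l(g_i)\leq d_i<l(g)\quad\text{and}\quad l(g_ig_j)\leq d_i+d_j<l(g).$$
By the choice of $g$, it follows that $l'(g_i)\leq Cd_i$ and $l'(g_ig_j)\leq C(d_i+d_j)$. By Lemma~\ref{lem: Helly}, the three subtrees $X(g_i,Cd_i)$ share a point $y$. Hence $l'(g)\leq\sum_i d(y,g_iy)\leq Cl(g)$, a contradiction.
\end{proof}

\section{Displacement functions}
\label{sec: displacement}

Throughout this section, the trees in $\mathcal{D}$ have at most $N$ orbits of edges and $\Phi\in\Out_\mathcal{D}(G)$ is irreducible. A \emph{representative} is an equivariant Lipschitz map $f\colon T\to T\Phi$ with $T\in\mathcal{D}$. Put
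$$\lambda=\inf\{\sigma(f)\mid f\text{ is a representative}\},$$
so that $\log\lambda$ is the infimum of the displacement function $T\mapsto d_{Lip}(T,T\Phi)$. We have $\lambda\geq1$: for hyperbolic $g$, the lengths $l_T(\Phi^k(g))\leq\sigma(f)^k\,l_T(g)$ are bounded below by the length of a shortest edge. A representative with $\sigma(f)=\lambda$ is a \emph{minimizer}.

\subsection{Transition matrices}

Inequalities between vectors are meant entrywise, and $\rho$ denotes the spectral radius. We use the Perron-Frobenius theorem in the following form: for every nonnegative square matrix $M$ there is a nonzero vector $x\geq0$ with $Mx=\rho(M)x$ \cite[Theorem~8.3.1]{HJ}.

\begin{de}
Let $f\colon T\to T\Phi$ be a representative. Choose edges $e_i=[u_i,v_i]$, $1\leq i\leq n$, one from each orbit, and let $L=(L_i)$ be the column vector of their lengths. Put $s_i=[f(u_i),f(v_i)]$. The \emph{transition matrix} $M=M(f)$ has entries
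$$M_{ij}=\frac{\length(s_i\cap Ge_j)}{L_j}.$$
\end{de}

Since $(ML)_i=\length(s_i)$, we have $ML\leq\sigma(f)L$. If $f$ sends vertices to vertices then $M$ is an integer matrix. Irreducibility of $\Phi$ enters only through the next lemma.

\begin{lem}[Changing lengths]
\label{lem: lengths}
If $M(f)x\leq\mu x$ for a representative $f\colon T\to T\Phi$ and a nonzero vector $x\geq0$, then some representative is $\mu$-Lipschitz. In particular, $\mu\geq\lambda$.
\end{lem}

\begin{proof}
We may assume that $f$ is linear on edges. Let $S$ be the union of the orbits $Ge_i$ with $x_i=0$, a proper and possibly empty subforest. If $x_i=0$ and $x_j>0$ then $M_{ij}=0$. Thus each edge of $S$, and therefore each component of $S$, is mapped into $S$ or to a point.

If a component contains the axis of $g$, then its image is a $\Phi(g)$-invariant subtree and so contains the axis of $\Phi(g)$. The union of the components that contain an axis is therefore invariant under both $G$ and $f$. As $\Phi$ is irreducible, this union is empty. There are only $2n$ orbits of oriented edges, so by Proposition~\ref{prop: facts}(\ref{it: coherent}) no segment in $S$ has more than $2n$ edges. Hence the components of $S$ are bounded.

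Let $\pi\colon T\to T'$ rescale the edges of each $Ge_i$ to length $x_i$, collapsing each component of $S$ to a point. Preimages of subtrees are subtrees, so $T'$ is minimal. Preimages of points are bounded, so $T'\in\mathcal{D}$ by Proposition~\ref{prop: facts}(\ref{it: bounded}). Finally,
$$d(\pi f(u_i),\pi f(v_i))=(Mx)_i\leq\mu x_i=\mu\, d(\pi(u_i),\pi(v_i)).$$
The rule $\pi(v)\mapsto\pi f(v)$ for $v\in V(T)$ is therefore well defined, and its linear extension is a $\mu$-Lipschitz representative.
\end{proof}

\begin{lem}[Rounding]
\label{lem: rounding}
For every representative $f\colon T\to T\Phi$ and every $\mu>\sigma(f)$, there is a representative $f'\colon T\to T\Phi$ that sends vertices to vertices and satisfies $\rho(M(f'))\leq\mu$.
\end{lem}

\begin{proof}
Let $M=M(f)$. Since $M^kL\leq\sigma(f)^kL$, the series
$$w=\sum_{k\geq0}\mu^{-k}(1,\ldots,1)M^k$$
converges to a positive row vector with $wM\leq\mu w$.

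For an interior point $t$ of $e_j$, let $m_{ij}(t)$ be the number of points of $Gt$ in $s_i$. As there are no inversions, each edge of $Ge_j$ contains exactly one point of $Gt$, so the mean value of $m_{ij}$ over $e_j$ is $M_{ij}$. We can thus choose an interior point $t_j\in e_j$, outside the finite set $e_j\cap f(V(T))$, with
$$\sum_i w_i\,m_{ij}(t_j)\leq\sum_i w_iM_{ij}\leq\mu w_j.$$

Cut $T$ at all points of $Gt_1\cup\dots\cup Gt_n$. Every edge is cut once, so every piece contains exactly one vertex. For $v\in V(T)$, let $f'(v)$ be the vertex in the piece containing $f(v)$, and extend linearly to a representative $f'$. The segment $f'(e_i)$ crosses an edge precisely when $s_i$ contains the cut point of that edge. Hence $M(f')_{ij}=m_{ij}(t_j)$, and so $wM(f')\leq\mu w$. Multiplying on the right by a Perron-Frobenius eigenvector of $M(f')$ gives $\rho(M(f'))\leq\mu$.
\end{proof}

\subsection{Minimizers}

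\begin{prop}
\label{prop: minimizer}
A minimizer exists.
\end{prop}

\begin{proof}
Let $R$ be the set of numbers $\rho(M(f))$, where $f$ runs over the representatives that send vertices to vertices. By Lemma~\ref{lem: lengths}, applied to a Perron-Frobenius eigenvector, there is an $r$-Lipschitz representative for each $r\in R$. Together with Lemma~\ref{lem: rounding}, this gives $\inf R=\lambda$.

Only finitely many monic integer polynomials of degree at most $N$ have all their roots in the disc of radius $\lambda+1$, because their coefficients are bounded. Thus $R\cap[0,\lambda+1]$ is finite, and $\lambda\in R$.
\end{proof}

\begin{prop}
\label{prop: rigid}
Every minimizer $f\colon T\to T\Phi$ is linear of slope $\lambda$ on each edge and has at least two gates at each vertex.
\end{prop}

\begin{proof}
Let $M=M(f)$ and $z=\lambda L-ML\geq0$. The series $\sum_{k\geq 0}\lambda^{-k}M^kz$ has nonnegative terms, and its partial sums telescope to at most $\lambda L$. So the powers of $M/\lambda$ tend to zero on the span of the vectors $M^kz$. If $z\neq0$, the spectral radius of $M$ on this span is therefore smaller than some $\mu<\lambda$. Then $x=\sum_{k\geq0}\mu^{-k}M^kz$ converges and satisfies $x\geq z$ and $Mx\leq\mu x$, contrary to Lemma~\ref{lem: lengths}. Hence $z=0$, that is, $d(f(u_i),f(v_i))=\lambda L_i$ for all $i$. As $f$ is $\lambda$-Lipschitz, the first claim follows.

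Suppose that $Df$ sends all directions at a vertex $v$ to a single direction $\eta$ at $f(v)$. Then $\Phi(G_v)$ fixes $\eta$, and so it fixes every point $y$ sufficiently close to $f(v)$ in that direction. For such a point $y$, move $f(gv)$ to $\Phi(g)y$ for all $g\in G$ and extend linearly. This shortens the images of the edges that meet $Gv$ and changes no others. The result is a minimizer violating the first claim.
\end{proof}

\subsection{Train track representatives}

A \emph{fold point} of a minimizer $f$ is a point carrying an illegal turn. Let $c(f)$ be the number of $G$-orbits of fold points. By Proposition~\ref{prop: rigid}, fold points are vertices, so $c(f)\leq N+1$.

\begin{thm}[Existence of train track representatives]
\label{thm: train tracks}
Let $\mathcal{D}$ be a deformation space whose $G$-trees have a bounded number of $G$-orbits of edges. Then each irreducible $\Phi\in\Out_\mathcal{D}(G)$ is represented by a train track map. In fact, every minimizer $f$ for which $c(f)$ is maximal is a train track map.
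\end{thm}

\begin{proof}
Such a minimizer $f\colon T\to T\Phi$ exists by Proposition~\ref{prop: minimizer}. We have $\sigma(T,T\Phi)=\lambda$, so condition $(i)$ of Definition~\ref{de: train track} holds by Proposition~\ref{prop: rigid}. We will show that $f$ sends every legal turn, at any point of $T$, to a legal turn. At interior points of edges this is condition $(ii)$, and at vertices it is condition $(iii)$.

\smallskip

\emph{Folding all gates.} The $G$-invariant set $W=V(T)\cup f^{-1}(V(T))$ meets each edge in finitely many points. Choose $\varepsilon>0$ such that distinct points of $W$ are more than $2\varepsilon$ apart. For a direction $\delta$ at a vertex $v$ and $0\leq t\leq2\varepsilon$, let $\delta(t)$ be the point at distance $t$ from $v$ in direction $\delta$. The path $f(\delta(t))$ has speed $\lambda$ and meets no vertex for $t>0$. Hence, if $\delta$ and $\delta'$ lie in the same gate, then
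\begin{equation}
\label{eq: gate}
f(\delta(t))=f(\delta'(t))\qquad\text{for }0\leq t\leq2\varepsilon.
\end{equation}
For all such pairs, identify $\delta(t)$ with $\delta'(t)$ for $0\leq t\leq\varepsilon$, and let $q\colon T\to T'$ be the quotient map. The closed $\varepsilon$-balls about the vertices of $T$ are disjoint stars, and $q$ replaces each of them by a star with one arm for each gate. So $T'$ is a cocompact $G$-tree and $q$ is isometric on edges. Since there are at least two gates at each vertex of $T$, the tree $T'$ has no vertex of valence 1 and is thus minimal.

By (\ref{eq: gate}) we have $f=h\circ q$ for an equivariant $\lambda$-Lipschitz map $h\colon T'\to T\Phi$. The equivariant maps $T\to T'\to T\Phi$ show that $T'$ has the same elliptic subgroups as $T$, so $T'\in\mathcal{D}$. Therefore $f'=q\circ h\colon T'\to T'\Phi$ is again a minimizer, and
$$f'\circ q=q\circ f.$$

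\smallskip

\emph{Counting fold points.} Let $v$ be a fold point of $f$, with an illegal turn $\{\delta,\delta'\}$. The paths $q(\delta(t))$ and $q(\delta'(t))$ separate at time $\varepsilon$, while by (\ref{eq: gate}) their images under $f'$ agree until time $2\varepsilon$. So $q(\delta(\varepsilon))$ is a fold point of $f'$. It lies in the star about $q(v)$ and does not belong to $q(W)$. As the stars are disjoint and permuted by $G$, we obtain at least $c(f)$ orbits of fold points of $f'$ outside $q(W)$. By maximality of $c(f)$, \emph{no point of $q(W)$ is a fold point of $f'$.}

Now suppose that $f$ sends a legal turn $\tau$ at a point $y\in T$ to an illegal turn. Then $f(y)$ is a vertex, so $y$ and $f(y)$ both lie in $W$. At a point of $W$, the map $q$ identifies two directions exactly when $f$ does. Thus $q$ sends $\tau$ to a turn at $q(y)$, whereas $q\circ f=f'\circ q$ sends $\tau$ to a single direction. This makes $q(y)\in q(W)$ a fold point of $f'$, a contradiction.
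\end{proof}

\begin{rem}
In \cite{Be11} and \cite{Me15}, condition $(iii)$ is reached by successive folds that decrease a count of gates. A vertex of infinite valence can have infinitely many gates. The number $c(f)$ counts only orbits of vertices, so such trees need no separate treatment here.
\end{rem}

\begin{ex}
Theorem~\ref{thm: train tracks} covers the two families considered in \cite{Me15}. The first consists of the finitely generated virtually nonabelian free groups, acting on trees with finite stabilizers. The second consists of the nonelementary generalized Baumslag-Solitar groups with no subgroup $\mathrm{BS}(1,n)$, $n\geq2$, acting with infinite cyclic stabilizers. In both cases $\Out(G)$ preserves $\mathcal{PD}$ and has finitely many orbits of simplices (see \cite[Proposition~8.6]{GL07} and \cite{Me15}). Hence all irreducible outer automorphisms of these groups have train track representatives.
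\end{ex}

\end{document}
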